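\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mgot}{\mathfrak{m}}
\newcommand{\di}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}
\title[A short construction of noncritical functions]{A short construction of noncritical holomorphic functions on Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32E10, 32E30. Secondary 58K05.}
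\keywords{Stein spaces, critical points, peak points, stratifications.}

\begin{abstract}
We give a short proof of Forstneri\v c's theorem that a reduced Stein space carries a holomorphic function which has prescribed jets on a closed discrete set and is strongly noncritical everywhere else. The stratified version is obtained along the way. By looking at a peak point of a minimal compact set on which the construction fails, we reduce the problem to a polydisc. There the critical points are removed by one shear and one application of the contraction principle. Only classical tools are used, and the case of Stein manifolds is not assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Holomorphic functions with nowhere vanishing differential were constructed on open Riemann surfaces by Gunning and Narasimhan \cite{GN}, and on Stein manifolds of any dimension by Forstneri\v c \cite{F03}. In \cite{F16} Forstneri\v c removed the smoothness assumption.

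\begin{theorem}\label{th:simple}
If $X$ is a reduced Stein space, then some holomorphic function on $X$ has no critical points.
\end{theorem}

Our purpose is to give a short proof of this result in its full form, Theorem \ref{th:main} below. Complex spaces are taken to be reduced and second countable; their dimension may be unbounded. We write $\mgot_x$ for the maximal ideal of the local ring $\cO_{X,x}$.

\begin{definition}
A germ $f\in\cO_{X,x}$ at a nonisolated point $x$ is {\em noncritical} if $f-f(x)\notin\mgot_x^2$. It is {\em strongly noncritical} if it restricts to a noncritical germ on each local irreducible component of $X$ at $x$. At an isolated point all germs are declared to have both properties.
\end{definition}

The second property implies the first, and at a regular point both say that $df_x\neq0$. The following is the main theorem of \cite{F16} (Theorem 1.3 there).

\begin{theorem}\label{th:main}
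Let $P$ be a closed discrete subset of a reduced Stein space $X$. For each $p\in P$ let a germ $f_p\in\cO_{X,p}$ and an integer $n_p\geq1$ be given. Then there is a function $F\in\cO(X)$ which is strongly noncritical at all points of $X\setminus P$ and satisfies
\begin{equation}\label{eq:jets}
	F_p-f_p\in\mgot_p^{n_p}
\end{equation}
for all $p\in P$. In particular, taking $P=\emptyset$, we can make $F$ strongly noncritical on all of $X$.
\end{theorem}

As in \cite{F16}, we derive this from a statement about strata.

\begin{definition}
A {\em chain of skeleta} in $X$ is a sequence $X_0\subset X_1\subset\cdots$ of closed complex subvarieties such that $X_0$ is discrete, each $X_n\setminus X_{n-1}$ is empty or a complex manifold of pure dimension $n$, and each compact subset of $X$ lies in some $X_n$.
\end{definition}

The skeleta of a complex analytic stratification form such a chain, so the next statement contains \cite[Theorem 1.5]{F16}.

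\begin{theorem}\label{th:strata}
Let $(X_n)$ be a chain of skeleta in a reduced Stein space $X$, and let $f_p\in\cO_{X,p}$ and $n_p\geq 1$ be given for $p\in X_0$. Then some $F\in\cO(X)$ satisfies \eqref{eq:jets} for all $p\in X_0$ and restricts to a function without critical points on $X_n\setminus X_{n-1}$ for every $n\geq1$.
\end{theorem}

The proof is completed in \S\ref{sec:strata}. Let us first see how the other two theorems follow.

\begin{proof}[Proof of Theorems \ref{th:simple} and \ref{th:main}]
Lemma \ref{lem:chain} provides a chain of skeleta with $P\subset X_0$ such that, for $n\geq 1$ and $x\in X_n\setminus X_{n-1}$, the germ of $X_n$ at $x$ lies in every local irreducible component of $X$ at $x$. At each $p\in X_0\setminus P$ put $n_p=2$ and choose a strongly noncritical germ $f_p$. Such a germ exists: if $p$ is not isolated, then each of the finitely many components at $p$ excludes only a proper linear subspace of $\mgot_p/\mgot_p^2$. The function $F$ from Theorem \ref{th:strata} is then strongly noncritical on $X_0\setminus P$. If its restriction to some local component at $x\in X_n\setminus X_{n-1}$ were critical, so would be its restriction to the smaller germ $(X_n)_x$, which is not the case.
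\end{proof}

The construction in \cite{F16} exhausts the space by bumps, following \cite{FP}. On each bump it applies the Runge theorem for noncritical functions from \cite{F03}, whose proof uses Anders\'en--Lempert theory. The pieces are joined by a splitting lemma for biholomorphic maps of complex spaces. That lemma is proved by a rapidly convergent iteration, with sup-norm estimates for $\overline\di$ on a specially built family of strongly pseudoconvex Cartan pairs. (For versions on manifolds see \cite[Theorem 4.1]{F03} and \cite[Theorem 3.7]{F22}.) The singular locus is handled with the help of desingularization and bounded extension operators.

None of these tools is needed here. Suppose that the critical points on a stratum cannot be removed from some compact set, and let $E$ be a minimal such set. We find a global holomorphic map which sends $E$ into the closed unit polydisc and is a chart near a peak point of $E$ (Lemma \ref{lem:peak}). By minimality, the critical points can be removed from $E$ minus a small cap around this point. Those in the cap are then removed by adding a polynomial in the components of the map (Proposition \ref{prop:cap}), and this is a contradiction. Since the correction is globally defined, nothing has to be glued on $X$. Since no regularity or convexity of $E$ is required, no exhaustion by bumps has to be built.

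To our knowledge this reduction is new, but several of its ingredients are borrowed. The induction over skeleta, supported by a stability lemma and a genericity lemma, is the scheme of \cite{F16}. The ideas of moving the critical points of a polynomial away, and of gluing by a small change of the source variable, come from \cite{F03}. Nonlinear gluing equations are solved by the implicit function theorem in \cite[Lemma 3.2]{F07}, and with the planar Cauchy--Green operator in \cite[\S3]{F19}. The contraction used below has the same form as the one in \cite[\S2]{ADGWX}, where it is attributed to a preprint of OpenAI. The estimate in Lemma \ref{lem:stability} is a standard device from the theory of finite determinacy \cite{Tougeron}. Passing to a minimal compact set is familiar from the Krein--Milman theorem and from Ransford's proof of Bishop's theorem \cite{Ransford}.

\section{Critical points near a subvariety}\label{sec:crit}

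Apart from Sard's theorem, polynomial approximation and, in \S\ref{sec:strata}, normalization, we rely on the following classical facts; see \cite{GR79,GR84}.
\begin{itemize}
\item Cartan's Theorems A and B. In particular, if $L$ is a compact set in a Stein space $X$, then some holomorphic map $\psi\colon X\to\C^m$ embeds a neighborhood of $L$. Also, since the sheaf of derivations of $\cO_X$ is coherent, finitely many holomorphic vector fields on $X$ span the tangent space at all regular points near $L$.
\item The Nullstellensatz: a germ vanishing on the zero set of an ideal in $\cO_{X,x}$ has a power in that ideal.
\item For open $U\subset X$, the space $\cO(U)$ is a Fr\'echet space under locally uniform convergence, and the sections of a coherent ideal sheaf form a closed subspace. By the closed graph theorem, holomorphic vector fields act continuously on $\cO(U)$.
\end{itemize}

{\em Throughout this section and \S\ref{sec:open}, $X$ is a Stein space and $\cJ\subset\cO_X$ is a coherent ideal sheaf with zero set $X'$, such that $M=X\setminus X'$ is a complex manifold of pure dimension $n\geq1$.} We put $J=\Gamma(X,\cJ)$. For $F\in\cO(X)$ let
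\[
	Z(F)=\text{the closure in $X$ of }\{x\in M: dF_x=0\}.
\]
Thus $Z(F)\cap M$ is the critical set of $F|_M$. The condition $Z(F)\cap E=\emptyset$ says that $F|_M$ has no critical points in some neighborhood of $E$.

\begin{lemma}[Stability]\label{lem:stability}
Let $E\subset X$ be compact, $F\in\cO(X)$, $Z(F)\cap E=\emptyset$, and $w_1,\dots,w_l\in J$. There is an integer $r\geq1$ such that, for every open $U\supset E$, we have
\[
	Z\Bigl(F+\sum_{j} w_j^ru_j\Bigr)\cap E=\emptyset
\]
whenever $u_1,\dots,u_l\in\cO(X)$ are sufficiently small in the sup-norm on $U$.
\end{lemma}

\begin{proof}
Let $V=(V_1,V_2,\dots)$ be a finite list of holomorphic vector fields on $X$ which span $TM$ near $E$, and write $VF=(V_1F,V_2F,\dots)$. Near $E$ the zeros of $VF$ lie in $X'$, where all $w_j$ vanish. By the Nullstellensatz and compactness there are $r$ and $c$ with $|w_j|^{r-1}\leq c|VF|$ near $E$ for all $j$. Hence, on a small compact neighborhood $E'\subset U$ of $E$,
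\[
	|V(w_j^ru_j)|\leq c\,|VF|\,\bigl(r|u_j|\,|Vw_j|+|w_j|\,|Vu_j|\bigr).
\]
If $u_j$ is small on $U$, then the last factor is small on $E'$. So the function $G=F+\sum_j w_j^ru_j$ satisfies $|VG|\geq\frac12|VF|>0$ on $E'\cap M$.
\end{proof}

\begin{lemma}[Genericity]\label{lem:generic}
Let $E,L\subset X$ be compact, let $N$ be a closed nowhere dense subset of $M$, and let $F\in\cO(X)$ satisfy $Z(F)\cap E=\emptyset$. Then $F$ is a limit in $\cO(X)$ of functions $G\in F+J$ such that $Z(G)\cap E=\emptyset$ and $Z(G)\cap L$ is a finite subset of $M\setminus N$.
\end{lemma}

\begin{proof}
Fix a relatively compact open set $U\supset L$. Choose $w_1,\dots,w_l\in J$ without common zeros in $M\cap U$, and a holomorphic map $(\psi_1,\dots,\psi_m)$ on $X$ which embeds $U$. Put $\psi_0=1$ and take $r$ from Lemma \ref{lem:stability}. Let $\Lambda\subset J$ be the finite dimensional space spanned by the products $w_j^r\psi_i$. Then $Z(F+\lambda)\cap E=\emptyset$ for all small $\lambda\in\Lambda$.

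At $x\in M\cap U$ the function $w_j^r(\psi_i-\psi_i(x))\in\Lambda$ has differential $w_j(x)^r d\psi_i$, and these differentials span $T_x^*M$. Therefore
\[
	\Sigma=\{(x,\lambda)\in(M\cap U)\times\Lambda: d(F+\lambda)_x=0\}
\]
is an affine bundle over $M\cap U$, with $\dim\Sigma=\dim\Lambda$. Its part $\Sigma_N$ over $N$ is closed and nowhere dense. Let $\sigma\colon\Sigma\to\Lambda$ be the projection. By Sard's theorem the critical values of $\sigma$ form a countable union of compact null sets, hence a meagre set. Away from its critical points $\sigma$ is a local homeomorphism, so $\sigma(\Sigma_N)$ is meagre as well.

Choose a small $\lambda$ outside these two sets and put $G=F+\lambda$. The critical points of $G$ in $M\cap U$ are isolated and avoid $N$. If the vector fields $V$ span $TM$ over $M\cap U$, then these points are zero dimensional irreducible components of the analytic subset $U\cap(X'\cup\{VG=0\})$ of $U$. Irreducible components form a locally finite family, so these points do not accumulate anywhere in $U$.
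\end{proof}

\section{Removing critical points from a cap of the polydisc}\label{sec:cap}

In this section we work in $\C^n=\C\times\C^{n-1}$ with coordinates $z=(z_1,z')$. Let $\Delta$ be the closed unit polydisc, and for $0<t<1$ put
\[
	\Delta_t^-=\Delta\cap\{\re z_1\leq t\},\qquad \Delta_t^+=\Delta\cap\{\re z_1\geq t\}.
\]

\begin{proposition}\label{prop:cap}
Let $f$ and $w$ be holomorphic near $\Delta_t^+$. Assume that $w$ has no zeros and that $f$ has no critical points on $\Delta_t^-\cap\Delta_t^+$. Then there are polynomials $u_k$, tending to $0$ uniformly on a neighborhood of $\Delta_t^-$, such that $f+wu_k$ has no critical points on $\Delta_t^+$.
\end{proposition}

We need an elementary substitute for \cite[Theorem 3.1]{F03}.

\begin{lemma}\label{lem:shear}
Let $D\subset\C$ and $D'\subset\C^{n-1}$ be compact convex sets, and let $f$ be holomorphic and noncritical near $D\times D'$. Then $f$ is a uniform limit on $D\times D'$ of entire functions without critical points in $\C\times D'$.
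\end{lemma}

\begin{proof}
If $n=1$, write $df/dz=e^\varphi$ near $D$, approximate $\varphi$ by polynomials, and integrate.

Let $n\geq2$. Approximate $f$ near $D\times D'$ by a polynomial $h$, so closely that $h$ has no critical points in $D\times D'$. After adding a small generic linear function we may assume, by Sard's theorem, that $0$ is a regular value of the gradient of $h$. The critical set of $h$ is then discrete and algebraic, hence finite. Each critical point $q=(q_1,q')$ has either $q_1\notin D$, or $q_1\in D$ and $q'\notin D'$.

By Runge's theorem there is a polynomial $a(z_1)$ which is as small as we wish on $D$, and as large as we wish at those points $q_1$ which lie outside $D$. With $e=(1,0,\dots,0)\in\C^{n-1}$ we can thus arrange that $q'-a(q_1)e\notin D'$ for all $q$. The polynomial $h(z_1,z'+a(z_1)e)$ is close to $f$ on $D\times D'$, and its critical points are the points $(q_1,q'-a(q_1)e)$.
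\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cap}]
Let $Q$ be the open polydisc of radius $1+\delta$ about $0$, and put
\[
	A=Q\cap\{\re z_1<t+\delta\},\qquad B=Q\cap\{\re z_1>t-\delta\},\qquad C=A\cap B.
\]
Fix $\delta>0$ so small that $f$ and $1/w$ are holomorphic near $\overline B$ and $df\neq0$ on $\overline C$. By Lemma \ref{lem:shear}, applied to a neighborhood of $\overline C$, there are entire functions $G_k$ without critical points in $B$ which converge to $f$ uniformly on a neighborhood of $\overline C$. We shall glue $G_k$ to $f$.

\smallskip
{\em Step 1: Additive splitting.}
Let $\chi$ be a smooth function of $z_1$ with values in $[0,1]$, equal to $0$ for $\re z_1\leq t-\delta/2$ and to $1$ for $\re z_1\geq t+\delta/2$. Given a bounded holomorphic function $c\in H^\infty(C)$, extended by zero to $Q$, set
\[
	Tc(z)=\frac1\pi\int_{|\zeta|<1+\delta}\frac{c(\zeta,z')}{z_1-\zeta}\,\frac{\di\chi}{\di\bar\zeta}(\zeta)\,d\mathrm{Area}(\zeta),\qquad z\in Q.
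\]
This function is holomorphic in $z'$, and $\di(Tc)/\di\bar z_1=c\,\di\chi/\di\bar z_1$. Hence $\cA c=\chi c-Tc$ is holomorphic on $A$, $\cB c=(\chi-1)c-Tc$ is holomorphic on $B$, and
\[
	\cA c-\cB c=c\quad\text{on } C.
\]
Since the Cauchy kernel is locally integrable, the linear operators $\cA\colon H^\infty(C)\to H^\infty(A)$ and $\cB\colon H^\infty(C)\to H^\infty(B)$ are bounded. Let $\mu>0$ be a bound for their norms.

\smallskip
{\em Step 2: A contraction.}
As $df\neq0$ on a convex neighborhood of $\overline C$, Theorem B gives a holomorphic vector field $W$ there with $df(W)=w$. Replace it by a polynomial vector field $W$ with $|df(W)/w-1|<1/(2\mu)$ on $\overline C$, and put
\[
	\theta_k(z,\tau)=\frac{G_k(z+\tau W(z))-f(z)}{w(z)}-\tau,\qquad z\in C,\ \tau\in\C.
\]
We have $\di\theta_k/\di\tau=(dG_k)_{z+\tau W(z)}(W(z))/w(z)-1$, and $dG_k\to df$ uniformly near $\overline C$. So there is a $\rho>0$ such that, for all large $k$,
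\[
	|\di\theta_k/\di\tau|\leq 1/(2\mu)\quad\text{for } z\in C,\ |\tau|\leq\rho.
\]
Moreover $\epsilon_k=\sup_C|\theta_k(\cdot,0)|$ tends to $0$. Once $2\mu\epsilon_k\leq\rho$, the map $c\mapsto\theta_k(\cdot,\cB c)$ sends the ball $\{\|c\|\leq2\epsilon_k\}$ of $H^\infty(C)$ into itself and has Lipschitz constant at most $1/2$ there. Let $c_k$ be its fixed point, and put $a_k=\cA c_k$ and $b_k=\cB c_k$. Both functions are bounded by $2\mu\epsilon_k$. The equation $a_k-b_k=\theta_k(\cdot,b_k)$ says that
\begin{equation}\label{eq:glue}
	f+wa_k=G_k\circ\beta_k\ \text{ on } C,\qquad\text{where }\ \beta_k(z)=z+b_k(z)W(z),\ z\in B.
\end{equation}

\smallskip
{\em Step 3: Conclusion.}
By \eqref{eq:glue}, the functions $a_k$ on $A$ and $(G_k\circ\beta_k-f)/w$ on $B$ define a function $v_k\in\cO(Q)$, and $v_k\to0$ uniformly on $A$. The maps $\beta_k$ converge to the identity uniformly on $B$. For large $k$ they therefore map the compact set $\Delta_t^+\subset B$ into $B$ and have invertible differential on it. Hence $f+wv_k=G_k\circ\beta_k$ has no critical points on $\Delta_t^+$. A Taylor polynomial $u_k$ of $v_k$ of sufficiently high degree has the same property and is within $1/k$ of $v_k$ on the polydisc of radius $1+\delta/2$.
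\end{proof}

\section{Functions without critical points outside a subvariety}\label{sec:open}

We return to the setting of \S\ref{sec:crit}. The following result is the inductive step in the proof of Theorem \ref{th:strata}.

\begin{theorem}\label{th:open}
For every $f\in\cO(X)$ there is an $F\in f+J$ without critical points in $M$.
\end{theorem}

The first lemma connects an arbitrary compact set with the polydisc.

\begin{lemma}\label{lem:peak}
Let $K,E\subset X$ be compact sets such that $K$ is $\cO(X)$-convex and $E\not\subset K\cup X'$. Then there are a point $x\in E$, an open neighborhood $\Omega\subset M\setminus K$ of $x$, and a holomorphic map $\pi=(g,\pi')\colon X\to\C\times\C^{n-1}$ such that
\begin{itemize}
\item[\rm (a)] $g\in J$, $g(x)=1$, and $|g|<1$ on $(K\cup E)\setminus\{x\}$;
\item[\rm (b)] $\pi$ maps $\Omega$ biholomorphically onto a neighborhood of $\Delta\cap\{z_1=1\}$;
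\item[\rm (c)] $\pi(K\cup E)\subset\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $L=K\cup E$ and pick $y\in E\setminus(K\cup X')$. Take an element of $J$ which does not vanish at $y$, and multiply it by a high power of a function of modulus $>1$ at $y$ and $<1$ on $K$. This gives $h\in J$ with $|h(y)|>1$ and $|h|<1$ on $K$. By Lemma \ref{lem:generic} we may also assume that $h|_M$ has only finitely many critical points in $L$, and none in the nowhere dense set $M\cap bL$, where $bL$ is the boundary of $L$.

Let $S$ be the set where $|h|$ attains its maximum over $L$. Then $S\subset M\setminus K$. Also $S\subset bL$, for otherwise $h$ would be constant near an interior point of $L$ by the maximum principle. Thus $dh\neq0$ on $S$.

Let $\psi\colon X\to\C^m$ embed a neighborhood of $L$. For $s>0$ put $\Phi_s=(h,sh\psi)$, let $x_s$ be a point where the Euclidean norm $|\Phi_s|$ attains its maximum over $L$, and set
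\[
	g_s=\frac{\langle\Phi_s,\Phi_s(x_s)\rangle}{|\Phi_s(x_s)|^2}\in J .
\]
Then $g_s(x_s)=1$. If $z\in L$ and $|g_s(z)|\geq1$, then by the Cauchy--Schwarz inequality $\Phi_s(z)$ is a nonzero multiple of $\Phi_s(x_s)$. This forces $\psi(z)=\psi(x_s)$, so $z=x_s$. Along some sequence $s\to0$ the points $x_s$ converge to a point $x_0\in S$, and $g_s\to h/h(x_0)$ in $\cO(X)$. For a small $s$ in this sequence, $x=x_s$ and $g=g_s$ therefore satisfy (a), $x\in M\setminus K$, and $dg_x\neq0$.

Choose a holomorphic map $\pi'\colon X\to\C^{n-1}$ with $\pi'(x)=0$ such that $(g,\pi')$ is a chart on a neighborhood $\Omega\subset M\setminus K$ of $x$ on which $g\neq0$. Multiplying $\pi'$ by a large constant gives (b). Finally, replace $\pi'$ by $g^k\pi'$. This preserves (b), because $(z_1,z')\mapsto(z_1,z_1^kz')$ is an automorphism of $\C^*\times\C^{n-1}$ fixing $\{z_1=1\}$ pointwise. At the points of $L$ where $\pi'$ lies in the open unit polydisc, so does $g^k\pi'$. The rest of $L$ is a compact set not containing $x$, and there $g^k\pi'\to0$ uniformly. So (c) holds for large $k$.
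\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:main}
Let $K,L\subset X$ be compact, with $K$ being $\cO(X)$-convex. Let $f\in\cO(X)$ satisfy $Z(f)\cap K=\emptyset$, and let $\epsilon>0$. Then the set
\[
	\cF=\{F\in f+J: |F-f|<\epsilon \text{ on } K\}
\]
contains a function $F$ with $Z(F)\cap L=\emptyset$.
\end{lemma}

\begin{proof}
Call a compact set {\em bad} if it meets $Z(F)$ for every $F\in\cF$, and suppose that $L$ is bad. Since each $Z(F)$ is closed, the intersection of a nested family of bad sets is bad. By Zorn's lemma there is a minimal bad set $E\subset L$.

Lemma \ref{lem:generic} gives $G\in\cF$ with $Z(G)\cap K=\emptyset$ and $Z(G)\cap E\subset M$. Since $E$ meets $Z(G)$, it is not contained in $K\cup X'$. Let $x$, $\Omega$ and $\pi=(g,\pi')$ be as in Lemma \ref{lem:peak}. By (a) and (b) there is a $t_0\in(0,1)$ such that
\[
	(K\cup E)\cap\{\re g\geq t_0\}\subset\Omega\qquad\text{and}\qquad\Delta_{t_0}^+\subset\pi(\Omega).
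\]
For $t_0<t<1$ put $E_t=E\cap\{\re g\leq t\}$. By (c), and since $K\cap\Omega=\emptyset$, we have
\begin{equation}\label{eq:cut}
	\pi(K\cup E_t)\subset\Delta_t^-,\qquad E\setminus E_t\subset\Omega\cap\pi^{-1}(\Delta_t^+).
\end{equation}

Fix $t_1\in(t_0,1)$. The set $E_{t_1}$ does not contain $x$, so by minimality there is an $F\in\cF$ with $Z(F)\cap E_{t_1}=\emptyset$. By Lemma \ref{lem:generic} we may assume that $F$ has only finitely many critical points in the compact set $(\pi|_\Omega)^{-1}(\Delta_{t_0}^+)$. Choose $t\in(t_0,t_1)$ different from the values of $\re g$ at these points.

Let $r$ be the integer given by Lemma \ref{lem:stability} for the function $F$, the set $E_t$, and the element $g\in J$. Apply Proposition \ref{prop:cap} to the functions $F\circ(\pi|_\Omega)^{-1}$ and $w=z_1^r$. With the resulting polynomials $u_k$ define
\[
	F_k=F+g^r\cdot(u_k\circ\pi)\in f+J.
\]
By the second inclusion in \eqref{eq:cut}, $F_k$ has no critical points on $E\setminus E_t\subset M$. By the first, $u_k\circ\pi\to0$ uniformly on a neighborhood of $K\cup E_t$. For large $k$ we thus have $F_k\in\cF$ and, by the choice of $r$, $Z(F_k)\cap E_t=\emptyset$. Hence $Z(F_k)\cap E=\emptyset$, although $E$ is bad. This contradiction proves the lemma.
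\end{proof}

\begin{proof}[Proof of Theorem \ref{th:open}]
Exhaust $X$ by compact $\cO(X)$-convex sets $K_0=\emptyset,K_1,K_2,\dots$, each contained in the interior of the next. Choose compact sets $C_j\subset M\cap\mathring K_j$ whose union is $M$. Put $F_0=f$ and $\epsilon_0=1$.

Given $F_{j-1}$ and $\epsilon_{j-1}$, Lemma \ref{lem:main} yields $F_j\in f+J$ such that $Z(F_j)\cap K_j=\emptyset$ and $|F_j-F_{j-1}|<\epsilon_{j-1}$ on $K_{j-1}$. By the Cauchy estimates on $M$ there is an $\epsilon_j\in(0,\epsilon_{j-1}/2)$ such that every holomorphic function within $2\epsilon_j$ of $F_j$ on $K_j$ is noncritical on $C_j$.

The sequence $F_j$ converges in $\cO(X)$, and its limit $F$ lies in the closed set $f+J$. Since $|F-F_j|<2\epsilon_j$ on $K_j$, the function $F$ is noncritical on every $C_j$.
\end{proof}

\section{Noncritical functions on strata}\label{sec:strata}

\begin{proof}[Proof of Theorem \ref{th:strata}]
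Let $\cP\subset\cO_X$ be the coherent ideal sheaf with stalk $\mgot_p^{n_p}$ at $p\in X_0$ and $\cO_{X,x}$ at all other points $x$. Theorem B gives $F_0\in\cO(X)$ satisfying \eqref{eq:jets} for all $p\in X_0$.

Suppose that $F_{n-1}\in\cO(X)$ has been constructed. If $X_n=X_{n-1}$, put $F_n=F_{n-1}$. Otherwise let $\cI$ be the product of $\cP$ with the ideal sheaf of $X_{n-1}$. The image $\cJ$ of $\cI$ in $\cO_{X_n}$ is a coherent ideal sheaf with zero set $X_{n-1}$. Theorem \ref{th:open}, applied on the Stein space $X_n$, gives $h\in\Gamma(X_n,\cJ)$ such that $F_{n-1}+h$ has no critical points on $X_n\setminus X_{n-1}$. By Theorem B, $h$ is the restriction of some $\tilde h\in\Gamma(X,\cI)$. Put $F_n=F_{n-1}+\tilde h$. This function still satisfies \eqref{eq:jets} and agrees with $F_{n-1}$ on $X_{n-1}$.

Every point has a neighborhood contained in some $X_d$, and there $F_n=F_d$ for all $n\geq d$. So $F=\lim F_n$ is holomorphic, satisfies \eqref{eq:jets}, and agrees with $F_n$ on $X_n$ for each $n$.
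\end{proof}

It remains to construct the chain which was used in the Introduction.

\begin{lemma}\label{lem:chain}
Let $P$ be a closed discrete set in a complex space $X$. There is a chain of skeleta $(X_n)$ with $P\subset X_0$ such that, for $n\geq1$ and $x\in X_n\setminus X_{n-1}$, the germ $(X_n)_x$ is contained in every local irreducible component of $X$ at $x$.
\end{lemma}

\begin{proof}
Let $\nu\colon\widetilde X\to X$ be the normalization. It is a finite holomorphic surjection, and the local irreducible components of $X$ at $x$ are the images of the germs $\widetilde X_y$ with $y\in\nu^{-1}(x)$; see \cite[Chapter 8]{GR84}.

Assume first that $\dim X=d<\infty$. Put $X_n=X$ for $n\geq d$ and descend as follows. Given a closed subvariety $X_n\supset P$ of dimension at most $n$, where $n\geq1$, let $R_n$ be the union of the irreducible components of $\nu^{-1}(X_n)$ of dimension less than $n$. Then
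\[
	X_{n-1}=P\cup(X_n)_\sing\cup\nu(R_n)
\]
is a closed subvariety of $X_n$ of dimension less than $n$.

Let $x\in X_n\setminus X_{n-1}$ and $y\in\nu^{-1}(x)$. The germ of $\nu^{-1}(X_n)$ at $y$ has dimension $n$. Its image under the finite map $\nu$ is therefore an $n$-dimensional analytic germ inside $(X_n)_x$, which is smooth of dimension at most $n$. So $(X_n)_x$ has dimension $n$ and equals this image. In particular it lies in $\nu(\widetilde X_y)$.

The recursion is local, and it gives $X_{n-1}=X_n$ wherever $X_n$ has dimension less than $n$. If $\dim X=\infty$, the chains constructed on the relatively compact open subsets of $X$ therefore agree on overlaps and define the required chain.
\end{proof}

\begin{remark}
The property in Lemma \ref{lem:chain}, which is also used in \cite[\S1]{F16}, does not hold for every stratification. In the surface $\{z^2=w^3\}\times\C$, identify a regular point with a point of the singular line. The resulting space is stratified by this line and its complement, but one of the two branches at the glued point does not contain the line.
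\end{remark}

\end{document}
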